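\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PRP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{REM}[THM]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\En}{\mathcal E}
\newcommand{\Hm}{\mathbf H}
\newcommand{\Lc}{\mathcal L}

\title{Equilibrium States of the Gaussian Competition Model:\\
A Logarithmic Law for the Number of Species}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a population of size of order $N$ in which the competition kernel and the carrying capacity are both Gaussian, the first narrower than the second. In simulations such a population splits into two species, yet the deterministic equation has a Gaussian equilibrium with no separate species at all. We determine what happens in the long run when mutations are rare.

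For the individual-based model of Dieckmann and Doebeli, we prove that the two-species state is transient, as suggested by F. Yu. The population approaches the Gaussian and stays near it for a stretched exponential time. It then contains at least a multiple of $\log N$ species, and at most a power of $\log N$ if the mutation probability is at most $N^{-2}$.

For a reversible version of the model we obtain exact asymptotics. If mutations are polynomially rare, the number of species in equilibrium is $\frac{\log N}{2\kappa}+O(\log\log N)$, where $\cosh\kappa=\sigma_K^2/(\sigma_K^2-\sigma_C^2)$ and $\sigma_C,\sigma_K$ are the two widths. The phenotypes of the species follow the semicircle law and are locally equally spaced, and their abundances follow the Gaussian.
\end{abstract}

\section{Introduction and Overview}

The problem of limiting similarity [MacArthur and Levins 1967] asks how many species can share a one-dimensional range of resources, and how close together they can be. In the standard model the competition kernel and the carrying capacity are Gaussian. Simulating an individual-based version, [Dieckmann and Doebeli 1999] found that the population splits in two when the competition kernel is the narrower, and they proposed this as a mechanism of sympatric speciation.

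For the same parameters, however, the deterministic equation has a Gaussian equilibrium in which all phenotypes coexist [Roughgarden 1979]. On these grounds, and from simulations of a conditioned model, [Yu 2005] suggested that the splitting may be only a transient; see also [Polechov\'a and Barton 2005]. The theorems on speciation in [Yu 2005] concern modified models with step-function kernels. They leave open what a large finite population with Gaussian kernels looks like in equilibrium.

The rigorous theory has mostly sent the population size to infinity first. In that limit, [Jabin and Raoul 2011] prove convergence to an evolutionarily stable distribution for positive definite kernels without mutation, and [Champagnat and M\'el\'eard 2011] establish a criterion for a branching to occur when mutations are rare and small. Metastability of a stochastic competition model with many heritable traits is studied in [Bansaye, de la Salle and Raoul 2026]. Expansions and simulations indicate that demographic noise creates species and limits their similarity: see [Rogers, McKane and Rossberg 2012], [Capit\'an, Cuenda and Alonso 2015] and [Butterworth and Rogers 2026]. A logarithmic number of species arises, for a different reason, in a hierarchical model discussed in [Buttel, Durrett and Levin 2002]. We know of no earlier theorem that gives the number of species in the Gaussian model in terms of the population size.

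We treat two models. For the original asexual Dieckmann-Doebeli model, Theorem~\ref{thm:DD} shows that any bounded number of species is transient, while a population made of few species is not. For a reversible model with the same kernels, Theorems~\ref{thm:number} and~\ref{thm:shape} give the number, positions and abundances of the species. The count has a simple explanation. The squared distance from the Gaussian equilibrium is a sum over Hermite modes, in which mode $l$ has weight $e^{-\kappa l}$. Selection overcomes demographic noise in the first $\kappa^{-1}\log N$ modes. Each species supplies two parameters, a position and an abundance, so half as many species are needed to match these modes. We must also show that no more survive.

Several of our tools are borrowed. The Lyapunov function is that of [MacArthur 1970]. The low rank of a moment matrix is used to keep atomic measures away from a Gaussian in [Ma, Wu and Yang 2024]. Rescaled Gauss--Hermite rules are used to approximate a Gaussian in our norm in [Karvonen and S\"arkk\"a 2019] and [Karvonen, Oates and Girolami 2021]. Our bound on gaps is a variant of the Chebyshev--Markov--Stieltjes separation argument [Szeg\H{o} 1975]. The volume argument in Lemma~\ref{lem:pairs} follows an idea of [Dunagan and Vempala 2004].

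We obtain the exact constant only for the reversible model. For the original model our upper and lower bounds are different powers of $\log N$. We do not treat sexual populations.

Section~\ref{sec:models} describes the models and states the results. Section~\ref{sec:hermite} contains the Hermite expansion. Sections~\ref{sec:rev} and~\ref{sec:DD} deal with the reversible model and the original model respectively.

\section{The Particle Models}
\label{sec:models}

Fix $0<\sigma_C<\sigma_K$ and let $\sigma^2=\sigma_K^2-\sigma_C^2$. Define
\[
C(x)=e^{-x^2/2\sigma_C^2},\qquad K(x)=e^{-x^2/2\sigma_K^2},\qquad
g(x)=\frac{\sigma_K}{\sigma_C\,\sigma\sqrt{2\pi}}\,e^{-x^2/2\sigma^2},
\]
so that $C*g=K$. We also write $g$ for the measure $g(x)\,dx$. Define $\kappa>0$, $q$ and $\ell>0$ by
\begin{equation}
\cosh\kappa=\frac{\sigma_K^2}{\sigma^2},\qquad q=e^{-\kappa},\qquad \ell^2=\sigma^2\tanh(\kappa/2).
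\label{def:kappa}
\end{equation}

Each individual has a phenotype in $\R$, and the individuals with a given phenotype form a \emph{species}. A population with $S$ species, of phenotypes $x_1<\dots<x_S$ and sizes $k_1,\dots,k_S$, is represented by the measure $\xi=N^{-1}\sum_ik_i\delta_{x_i}$. Since $C$ is positive definite,
\[
\|\varphi\|^2=\iint C(x-x')\,\varphi(dx)\,\varphi(dx')
\]
defines a Hilbert norm on finite signed measures. We put
\[
u=C*\xi-K,\qquad \En=\En(\xi)=\|\xi-g\|^2,
\]
and call $\En$ the \emph{energy}. Note that $\En=\int u\,d(\xi-g)$, that $u\ge-K\ge-1$, and that $|u|\le\En^{1/2}$. The birth ($+$) or death ($-$) of an individual of phenotype $x$ changes $\En$ by
\begin{equation}
\pm2u(x)/N+1/N^2.
\label{eq:jump}
\end{equation}

All limits are taken as $N\to\infty$, and $N$ is assumed large. Constants, including those in $O(\cdot)$, do not depend on $N$ or on the mutation rates $\mu$ and $\theta$. The letter $c$ denotes a positive constant that may change from line to line.

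\subsection{The Dieckmann-Doebeli Model}

Fix $\sigma_\mu>0$ and $x_0\in\R$. The population starts with $\lceil NK(x_0)\rceil$ individuals of phenotype $x_0$ and evolves as follows.
\begin{enumerate}
\item {\bf Birth.} Each individual gives birth at rate $1$. With probability $1-\mu$ the child has the phenotype of its parent. With probability $\mu$ this phenotype is displaced by an independent centred Gaussian of variance $\sigma_\mu^2$.
\item {\bf Death.} An individual of phenotype $x$ dies at rate
\[
d(x)=\frac{(C*\xi)(x)}{K(x)}=1+\frac{u(x)}{K(x)}.
\]
\end{enumerate}
The population eventually dies out, so we describe it on a long but finite time interval.

\begin{THM}
\label{thm:DD}
For every $\delta\in(0,\frac12]$ there is $a>0$ such that the following holds if $\exp(-N^a)\le\mu\le N^{-\delta}$. Let $T=\exp(N^{2a})$.
\begin{enumerate}
\item[(a)] With probability tending to $1$,
\[
\En(\xi_t)\le N^{-a}\quad\text{for all }t\in[1/\mu,T].
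\]
At all these times $\xi_t$ is at distance at least $cN^{-a/4}$ from every measure with at most $\frac{a}{4\kappa}\log N$ atoms. In particular $S_t>\frac a{4\kappa}\log N$.
\item[(b)] If $\mu\le N^{-2}$, then $\sup_{t\le T}P\big(S_t>(\log N)^{17}\big)\to0$.
\end{enumerate}
\end{THM}

Part (a) says that after smoothing the population looks like the Gaussian $g$, and so cannot consist of two narrow clusters. Part (b) says that it is nevertheless carried by very few phenotypes.

\subsection{A Reversible Model}

As in the Moran models of [Yu 2005], we now let the phenotype of a mutant be independent of its parent. We also put the death rate in exponential form.
\begin{enumerate}
\item {\bf Birth.} Each individual gives birth at rate $1$ to a child of its own phenotype.
\item {\bf Mutation.} At total rate $\theta$ a new individual appears, with a phenotype drawn from a probability density $\nu$.
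\item {\bf Death.} An individual of phenotype $x$ dies at rate $e^{u(x)}$.
\end{enumerate}
In both models the growth rate of a phenotype has the sign of $-u$. Hence, without mutation, their deterministic limits have the same equilibria and the same invasion criterion.

We allow $\nu$ to depend on $N$, and assume that for some constant $A\ge2$,
\begin{equation}
\begin{gathered}
\nu\le A\ \text{ on }\R,\qquad \nu\ge(\log N)^{-A}\ \text{ on }[-\log N,\log N],\\
\exp\big(-(\log N)^A\big)\le\theta\le(\log N)^{-2}.
\end{gathered}
\label{hyp}
\end{equation}
For example, $\nu$ may be a Cauchy density, or uniform on $[-\log N,\log N]$.

\begin{PRP}
The unique stationary distribution is $Q/Z$, where $Z$ is the total mass of the measure
\begin{equation}
Q=\theta^S\,e^{-N\En(\xi)/2}\prod_{i=1}^S\frac{e^{-k_i/2N}}{k_i}\,\nu(x_i)\,dx_i
\label{def:Q}
\end{equation}
on $\{S\ge0,\ x_1<\dots<x_S,\ k_i\ge1\}$.
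\end{PRP}

\proof By (\ref{eq:jump}), a birth at $x$ raises $(N\En+\xi(\R))/2$ by $u(x)+1/N$, which is the value of $u(x)$ after the birth. A species grows from size $k$ to $k+1$ at rate $k$, and returns at rate $(k+1)e^{u(x)}$. A species is founded at rate $\theta\nu(x)\,dx$, and one of size $1$ is lost at rate $e^{u(x)}$. Thus $Q$ satisfies detailed balance. Since
\begin{equation}
\sum_{k\ge1}k^{-1}e^{-k/2N}\le\log 4N,
\label{eq:harm}
\end{equation}
the mass of $Q$ is at most $(4N)^\theta$, even with the factor $e^{-N\En/2}$ removed. The process does not explode, and it can reach the empty population from every state. This gives uniqueness. \qed

\medskip
Define
\[
n_*=\frac{\log N}{2\kappa},\qquad R=2\ell\sqrt{n_*},\qquad
\Delta(x)=\frac{2\pi\ell^2}{\sqrt{R^2-x^2}}\quad(|x|<R).
\]

\begin{THM}
\label{thm:number}
Assume (\ref{hyp}). There is a constant $A_1$ such that, with stationary probability tending to $1$, we have $\En\le(\log N)^{A_1}/N$ and
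\[
n_*-A_1\log\log N\ \le\ S\ \le\ n_*+1+A_1\frac{\log N\,\log\log N}{\log(1/\theta)}.
\]
In particular, if $\theta\le N^{-b}$ for some fixed $b>0$, then $S=\frac{\log N}{2\kappa}+O(\log\log N)$.
\end{THM}

\begin{THM}
\label{thm:shape}
Assume (\ref{hyp}) and $\log(1/\theta)/\log\log N\to\infty$. Then the following hold under the stationary distribution.
\begin{enumerate}
\item[(a)] The measure $S^{-1}\sum_i\delta_{x_i/R}$ converges weakly, in probability, to the semicircle law $\frac2\pi\sqrt{1-y^2}\,dy$ on $[-1,1]$.
\item[(b)] For every $\epsilon>0$, with probability tending to $1$, all but $\epsilon\log N$ of the species satisfy $|x_i|<R$ and
\[
\left|\frac{x_{i+1}-x_i}{\Delta(x_i)}-1\right|\le\epsilon,\qquad
\left|\frac{k_i}{Ng(x_i)\Delta(x_i)}-1\right|\le\epsilon.
\]
\end{enumerate}
\end{THM}

\begin{REM}
The limit to similarity near the centre is $\Delta(0)=\pi\ell\sqrt{2\kappa/\log N}$. It tends to zero, but very slowly. For the values $\sigma_K^2=1000$ and $\sigma_C^2=600$ simulated in [Yu 2005], $e^{2\kappa}\approx23$. To leading order, each further species therefore requires a population $23$ times larger.
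\end{REM}

\section{Hermite Expansion of the Energy}
\label{sec:hermite}

Let $\gamma$ be the standard normal density and $h_0,h_1,\dots$ its orthonormal polynomials. The leading coefficient of $h_j$ is $1/\sqrt{j!}$. We use the following classical facts from [Szeg\H{o} 1975], and the inequality from [Indritz 1961]:
\begin{gather}
h_j'=\sqrt j\,h_{j-1},\qquad yh_j=\sqrt{j+1}\,h_{j+1}+\sqrt j\,h_{j-1},\qquad |h_j(y)|\le e^{y^2/4},
\label{eq:herm}\\
\mathcal M(y,y'):=\sum_{j\ge0}q^jh_j(y)h_j(y')=\frac1{\sqrt{1-q^2}}\exp\frac{2qyy'-q^2(y^2+y'^2)}{2(1-q^2)}.
\label{eq:mehler}
\end{gather}
We write $\Lambda_r=\sum_{j<r}h_j^2$.

Let $\omega(y)=\gamma(y)/(\ell g(\ell y))$. Given a finite atomic measure $\xi$, we form a measure $\rho$ by replacing each atom of mass $w$ at $x=\ell y$ with an atom of mass $w\,\omega(y)$ at $y$. The same operation takes $g$ to $\gamma$. Define
\[
\Hm_r(\rho)=\Big(\int h_jh_k\,d\rho\Big)_{0\le j,k<r},\qquad
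e_l=\int h_l(\sqrt2\,y)\,(\rho-\gamma)(dy).
\]

\begin{LEM}
\label{lem:exp}
There are constants $c_1,c_2>0$ such that
\begin{equation}
\En(\xi)=c_1\sum_{j,k\ge0}q^{j+k}\Big(\int h_jh_k\,d\rho-\delta_{jk}\Big)^2=c_2\sum_{l\ge0}q^le_l^2.
\label{eq:exp}
\end{equation}
Moreover, every linear functional $\Lc$ on the polynomials of degree at most $r$ satisfies
\begin{equation}
\sum_{j+k=r}\Lc(h_jh_k)^2\le\sum_{l\le r}\Lc\big(h_l(\sqrt2\,\cdot)\big)^2.
\label{eq:level}
\end{equation}
\end{LEM}

\proof By (\ref{def:kappa}), $\ell^2/2\sigma_C^2=q/(1-q^2)$, and $\omega(y)$ is a constant multiple of $\exp(-qy^2/(1+q))$. Hence (\ref{eq:mehler}) gives
\begin{gather*}
C(\ell y-\ell y')=c_1\,\omega(y)\,\omega(y')\,\mathcal M(y,y')^2,\\
\mathcal M(y,y')^2=(1-q^2)^{-1/2}\mathcal M(\sqrt2y,\sqrt2y').
\end{gather*}
Integrating in both variables gives (\ref{eq:exp}). We may integrate term by term because, by Cauchy--Schwarz, both series converge absolutely with sum $O(1/\omega(y)\omega(y'))$.

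The second identity holds for every $q\in(0,1)$, and the Taylor coefficients of $(1-q^2)^{-1/2}$ lie in $[0,1]$. Comparing the coefficients of $q^r$ and applying $\Lc$ in both variables gives (\ref{eq:level}). \qed

\medskip
In the Hilbert--Schmidt norm, (\ref{eq:exp}) implies
\begin{equation}
\|\Hm_{r+1}(\rho)-I\|_{HS}^2\le\En(\xi)/(c_1q^{2r}).
\label{eq:HS}
\end{equation}
If $\xi$ has at most $r$ atoms then $\Hm_{r+1}(\rho)$ is singular, and therefore
\begin{equation}
\En(\xi)\ge c_1q^{2r}.
\label{eq:rank}
\end{equation}

We will measure sets of populations by using moments as coordinates. For $\rho=\sum_{i\le r}\rho_i\delta_{y_i}$ with $y_1<\dots<y_r$ and $\rho_i>0$, define
\[
\Psi_r(y_1,\log\rho_1,\dots,y_r,\log\rho_r)=\Big(\sum_i\rho_ih_l(\sqrt2\,y_i)\Big)_{0\le l<2r}.
\]

\begin{LEM}
\label{lem:jac}
The map $\Psi_r$ is one-to-one. Its Jacobian has absolute value $b_r(\det\Hm_r(\rho))^2$, where $b_r=e^{O(r)}$ depends only on $r$.
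\end{LEM}

\proof The difference of two such measures has at most $2r$ atoms, so it vanishes if its first $2r$ moments do. Let $V=\prod_{i<i'}(y_{i'}-y_i)$. The Vandermonde formula gives
\[
\det\Hm_r(\rho)=V^2\prod_i\rho_i\Big/\prod_{j<r}j!\,.
\]
The confluent Vandermonde formula gives $V^4\prod_i\rho_i^2\prod_{l<2r}(2^{l/2}/\sqrt{l!})$ for the Jacobian. Hence
\[
b_r=\prod_{j<r}\frac{4^j\sqrt2}{\binom{2j}{j}\sqrt{2j+1}},
\]
and the factors in this product converge to $\sqrt\pi$. \qed

\section{The Stationary Distribution of the Reversible Model}
\label{sec:rev}

Throughout this section $n=\lceil n_*\rceil$, so that $q^{2n}\le1/N<q^{2n-2}$.

\subsection{A Lower Bound on the Normalizing Constant}

\begin{LEM}
\label{lem:Z}
$Z\ge\theta^nq^{n^2}e^{-O(n\log n)}$.
\end{LEM}

\proof {\bf Step 1: A family of measures with $n$ atoms.} Let $z_1<\dots<z_n$ be the zeros of $h_n$. They are the eigenvalues of the tridiagonal matrix $J=(\int yh_jh_k\,d\gamma)_{j,k<n}$, whose norm is at most $2\sqrt n$. The Gauss--Hermite weights are $\lambda_i=1/\Lambda_n(z_i)$.

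The remainder formula for Gauss quadrature shows that this rule does not overestimate any even moment of $\gamma$. Hence $\sum_i\lambda_ie^{\alpha z_i^2}\le(1-2\alpha)^{-1/2}$ for $0<\alpha<\frac12$. Taking $\alpha=\frac12-\frac1{4n}$, and using (\ref{eq:herm}) for the second bound, we get
\begin{equation}
\sum_i\lambda_ie^{z_i^2/2}=O(\sqrt n),\qquad\lambda_ie^{z_i^2/2}\ge1/n.
\label{eq:GH}
\end{equation}

Take any point $(e_l)_{l<2n}$ in the box
\[
\mathcal B=\{|e_l|\le n^{-5}q^{n-l/2}\ \text{ for all } l<2n\}.
\]
Define a functional $\Lc$ on the polynomials of degree less than $2n$ by
\[
\Lc(h_l(\sqrt2\,\cdot))=\int h_l(\sqrt2y)\,\gamma(dy)+e_l.
\]
Let $\Hm=(\Lc(h_jh_k))_{j,k<n}$ and $\mathbf B=(\Lc(yh_jh_k))_{j,k<n}$. We apply (\ref{eq:level}) to $\Lc-\gamma$ and use the recurrence in (\ref{eq:herm}). This gives $\Hm=I+O(n^{-4})$ and $\mathbf B=J+O(n^{-7/2})$ in operator norm.

Since $\Hm$ is positive definite, Gauss quadrature represents $\Lc$ by a positive measure $\rho=\sum_{i\le n}\rho_i\delta_{y_i}$. The $y_i$ are the eigenvalues of $\Hm^{-1/2}\mathbf B\Hm^{-1/2}$, so $|y_i-z_i|=O(n^{-3})$. Also $1/\rho_i=v_i^t\Hm^{-1}v_i$, where $v_i=(h_j(y_i))_{j<n}$. By (\ref{eq:herm}), $|(\log\Lambda_n)'|\le2\sqrt n$, and therefore $\rho_i=(1+o(1))\lambda_i$. Thus (\ref{eq:GH}) holds for $(\rho_i,y_i)$, up to a factor $2$.

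{\bf Step 2: Energy and masses.} Let $\xi=\sum_iw_i\delta_{\ell y_i}$, where $w_i=\rho_i/\omega(y_i)$. The integral $\int h_l(\sqrt2y)\,\gamma(dy)$ equals $(l-1)!!/\sqrt{l!}\le1$ for even $l$, and vanishes for odd $l$. Since $|h_l(\sqrt2y)|\le e^{y^2/2}$, Step 1 gives $|e_l|=O(\sqrt n)$ for all $l\ge2n$. By (\ref{eq:exp}),
\[
\En(\xi)=O(nq^{2n})=O(n/N).
\]
Step 1 also gives $\sum_iw_i=O(\sqrt n)$ and
\[
w_i\ge\frac cn\,g(\ell y_i)\ge\frac cn\,e^{-2n\tanh(\kappa/2)}\ge\frac cn\,q^n>\frac1N.
\]

{\bf Step 3: Volume.} The box $\mathcal B$ has volume $q^{n^2}e^{-O(n\log n)}$, and $\det\Hm\le2$. By Lemma~\ref{lem:jac}, the family just constructed has measure at least $q^{n^2}e^{-O(n\log n)}$ under
\[
\prod_idx_i\,dw_i/w_i=\ell^n\prod_idy_i\,d\log\rho_i.
\]
Put $k_i=\lfloor Nw_i\rfloor\ge1$. This rounding changes $\En^{1/2}$ by at most $n/N$, so the energy remains $O(n/N)$. Finally, $1/k\ge\int_{k/N}^{(k+1)/N}dw/w$, and $\nu(\ell y_i)\ge(\log N)^{-A}$ by (\ref{hyp}). The lemma now follows from (\ref{def:Q}). \qed

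\subsection{The Number of Species}

\noindent{\bf Proof of Theorem~\ref{thm:number}.}
{\bf Step 1: The energy and the lower bound.} Let $\beta=n^{A+3}/N$. By (\ref{eq:harm}), $Q(\En>\beta)\le4N\exp(-n^{A+3}/2)$. By Lemma~\ref{lem:Z} and (\ref{hyp}), $Z\ge\exp(-O(n^{A+1}))$. Hence $\En\le\beta$ with probability tending to $1$.

By (\ref{eq:HS}) we can choose an integer $m=n-O(\log n)$, with $m\le n$, such that
\begin{equation}
\En\le\beta\quad\Longrightarrow\quad\|\Hm_{m+1}(\rho)-I\|_{HS}\le n^{-2}.
\label{eq:gram}
\end{equation}
The matrix $\Hm_{m+1}(\rho)$ is then invertible, so $S>m$. This is the lower bound.

{\bf Step 2: The upper bound.} Let $Q_S$ be the $Q$-measure of the populations with $S$ species and $\En\le\beta$. For such a population $\det\Hm_m(\rho)\ge\frac12$. By the Cauchy--Binet formula, this determinant is the sum of $\det\Hm_m(\rho_I)$ over all sets $I$ of $m$ species, where $\rho_I$ is the restriction of $\rho$ to $I$. So some $I$ has
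\[
\det\Hm_m(\rho_I)\ge2^{-S-1}.
\]

We bound $Q_S$ by fixing the $S-m$ species outside $I$ and integrating over those in $I$. For $i\in I$ we replace the size $k_i$ by a mass $w_i\in[k_i/N,(k_i+1)/N)$, using
\[
\frac1k\le2\int_{k/N}^{(k+1)/N}\frac{dw}w.
\]
This can only increase $\det\Hm_m(\rho_I)$, and it leaves $\En\le4\beta$. By (\ref{eq:exp}), coordinate $l$ of $\Psi_m$ then lies in an interval of length $O(\beta^{1/2}q^{-l/2})$ determined by the other species. Lemma~\ref{lem:jac} therefore bounds the integral over $I$ by
\begin{align*}
(2A\ell)^m\,4^{S+1}b_m^{-1}\prod_{l<2m}O(\beta^{1/2}q^{-l/2})
&\le4^Sq^{2nm-m^2}e^{O(n\log n)}\\
&\le4^Sq^{n^2}e^{O(n\log n)}.
\end{align*}
In the last step we used $2nm-m^2=n^2-(n-m)^2$. By (\ref{eq:harm}), the other species contribute at most $(\log4N)^S$. Hence
\[
Q_S\le(4\theta\log4N)^S\,q^{n^2}e^{O(n\log n)}.
\]

By (\ref{hyp}), $4\theta\log4N\le\theta^{1/3}$. Summing over $S$ and dividing by the bound of Lemma~\ref{lem:Z}, we get for every integer $r\ge0$
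\[
P(S\ge n+r,\ \En\le\beta)\le\theta^{r/3}e^{O(n\log n)}.
\]
This tends to $0$ when $r=\lceil A'n\log n/\log(1/\theta)\rceil$ and the constant $A'$ is large enough. \qed

\subsection{Positions and Abundances}

\noindent{\bf Proof of Theorem~\ref{thm:shape}.}
By Theorem~\ref{thm:number} we may assume that $S=(1+o(1))n$ and that the conclusion of (\ref{eq:gram}) holds. The rest of the argument is deterministic. For every polynomial $P$ of degree at most $m$ we have
\begin{equation}
(1-n^{-2})\int P^2d\gamma\le\int P^2d\rho\le(1+n^{-2})\int P^2d\gamma.
\label{eq:frame}
\end{equation}
Let $p(y)=\sqrt{n-y^2/4}$. Fix $\eta>0$, and call $\{|y|\le(2-\eta)\sqrt n\}$ the \emph{bulk}. Error terms below are uniform in the bulk.

{\bf Step 1: There are no long gaps.} For $y_0$ in the bulk, put $p=p(y_0)$ and
\[
F(y)=h_m(y)h_m'(y_0)-h_m'(y)h_m(y_0).
\]
The function $\psi=h_me^{-y^2/4}$ solves $\psi''=-(m+\frac12-\frac{y^2}4)\psi$. Write $y=y_0+t/p$ with $0\le t\le4$. There are $r>0$ and $\phi$ such that
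\[
\psi(y)=r\big(\sin(t+\phi)+o(1)\big),\qquad\psi'(y)=rp\big(\cos(t+\phi)+o(1)\big).
\]
Therefore
\begin{align*}
e^{-(y^2+y_0^2)/4}F(y)&=\psi(y)\psi'(y_0)-\psi'(y)\psi(y_0)-\tfrac12(y-y_0)\psi(y)\psi(y_0)\\
&=r^2p\,(\sin t+o(1)).
\end{align*}
So $F$ vanishes at $y_0$ and at some $y'=y_0+(1+o(1))\pi/p$.

Let $\bar y$ be the midpoint of $[y_0,y']$ and $\varrho$ its half-length. The polynomial $P=F/((y-y_0)(y-y'))$ has degree at most $m-2$. Since $F$ is a combination of $h_m$ and $h_{m-1}$,
\[
\int\big((y-\bar y)^2-\varrho^2\big)P^2\,d\gamma=\int FP\,d\gamma=0.
\]
Applying (\ref{eq:frame}) to $P$ and to $(y-\bar y)P$ gives
\[
\int(y-\bar y)^2P^2\,d\rho\le(1+3n^{-2})\varrho^2\int P^2\,d\rho.
\]
Hence $\rho$ has an atom within $(1+o(1))\varrho$ of $\bar y$. As $y_0$ was arbitrary, every gap between atoms near a point $y$ of the bulk has length at most $(1+o(1))\pi/p(y)$.

{\bf Step 2: Counting.} The map $y\mapsto\pi^{-1}\int_{-2\sqrt n}^yp$ sends $[-2\sqrt n,2\sqrt n]$ onto $[0,n]$. In this coordinate all gaps in the bulk are at most $1+o(1)$, while there are only $(1+o(1))n$ atoms in total. Now let $\eta\to0$ slowly. It follows that the atoms are asymptotically uniform on $[0,n]$, and that all but $o(n)$ of the gaps equal $1+o(1)$. Returning to $x=\ell y$ gives (a) and the first half of (b).

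{\bf Step 3: Abundances.} Applying (\ref{eq:frame}) to $P=\sum_{j<m}h_j(y_i)h_j$ gives $\rho_i\Lambda_m(y_i)\le1+n^{-2}$ for each $i$. On the other hand,
\[
\sum_i\rho_i\Lambda_m(y_i)=\operatorname{tr}\Hm_m(\rho)\ge(1-n^{-2})m.
\]
Since $S=(1+o(1))m$, all but $o(n)$ of the terms equal $1+o(1)$.

The Plancherel--Rotach asymptotics [Szeg\H{o} 1975, Theorem 8.22.9] and the Christoffel--Darboux formula give the standard estimate $\gamma(y)\Lambda_m(y)=(1+o(1))p(y)/\pi$ in the bulk. So all but $o(n)$ species satisfy
\[
\frac{k_i}N=\frac{\rho_i\,\ell g(x_i)}{\gamma(y_i)}=(1+o(1))\frac{\pi\ell\,g(x_i)}{p(y_i)}=(1+o(1))\,g(x_i)\Delta(x_i).
\]
This completes the proof of (b). \qed

\section{Results on the Dieckmann-Doebeli Model}
\label{sec:DD}

We now prove Theorem~\ref{thm:DD}. There is no formula for the equilibrium, so we work with the dynamics. We show that the energy rises only slowly, that surplus species are lost, and that invasions lower the energy. Throughout, $\mu\le N^{-\delta}$. We write $\En_t=\En(\xi_t)$ and define the \emph{dissipation}
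\[
D_t=\int\frac{u_t(x)^2}{K(x)}\,\xi_t(dx).
\]

\subsection{Upper Bounds on the Mass and the Energy}

Given constants $M$ and $A_2$, let $\zeta$ be the first time $t$ at which either $\xi_t(\R)>M$, or the inequality
\begin{equation}
\En_t+\frac13\int_s^tD_r\,dr\le\En_s+A_2(N^{-1}+\mu)(1+t-s)+N^{-1/2}
\label{eq:star}
\end{equation}
fails for some $s\le t$.

\begin{LEM}
\label{lem:zeta}
If $M$ and $A_2$ are suitably large, then $P(\zeta\le\exp(N^{1/3}))\to0$.
\end{LEM}

\proof {\bf Step 1: The mass.} Let $K_j$ be the maximum of $K$ on $[j,j+1]$. Since $\sum_jK_j<\infty$, Cauchy--Schwarz shows that the total death rate is at least
\[
cN\sum_j\xi([j,j+1))^2/K_j\ge cN\xi(\R)^2.
\]
Choose $M\ge4$ so that this is at least twice the birth rate $N\xi(\R)$ whenever $\xi(\R)\ge M/2$. By comparison with a biased random walk, each excursion of the mass above $M/2$ passes $M$ with probability $O(e^{-cN})$. The expected number of jumps before time $t$, and before the mass passes $M$, is $O(N(1+t))$. So the mass stays below $M$ until time $\exp(N^{1/3})$ with probability tending to $1$.

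{\bf Step 2: The energy.} While the mass is at most $M$, we have $|u|\le M$. Let $\alpha>0$ be a small constant and $f(z)=e^z-1$. By (\ref{eq:jump}), an individual at $x$ contributes
\[
W=f\big(\alpha(2u+1/N)\big)+d\,f\big(\alpha(-2u+1/N)\big)+O(\alpha\mu)
\]
to the drift of $e^{\alpha N\En}$ divided by $e^{\alpha N\En}$. Here $u$, $d$ and $K$ are evaluated at $x$. We divide into two cases.

If $d\le10$, we use $f(z)\le z+z^2$, $1-d=-u/K$ and $K\le1$. For small $\alpha$ this gives
\[
W\le\alpha\big(-u^2/K+12/N+O(\mu)\big).
\]
If $d>10$, then $u=(1-1/d)\,C*\xi\ge0.9/N$, because the individual competes with itself. For small $\alpha$ the first term of $W$ is then at most $4\alpha u$, and the second is at most $-0.8\,\alpha ud$. Since $d\ge u/K$, we get $W\le\alpha(-0.4\,u^2/K+O(\mu))$.

Summing over individuals shows that, for large $A_2$,
\[
\exp\Big(\alpha N\Big[\En_t+\frac13\int_0^tD_r\,dr-A_2(N^{-1}+\mu)t\Big]\Big)
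\]
is a supermartingale until the mass passes $M$. After any stopping time, the expression in square brackets therefore rises by more than $N^{-1/2}$ with probability at most $e^{-\alpha\sqrt N}$. We sum this bound over all jump times and all integer times up to $\exp(N^{1/3})$. Every $s$ is preceded, within one unit of time, by such a time at which the state is the same. This gives (\ref{eq:star}). \qed

\medskip
We fix $M$ and $A_2$ from now on. On time intervals of length at most $N^{\delta/2}$, the error terms in (\ref{eq:star}) are $O(N^{-\delta/2})$.

\subsection{Loss of Species}

Accumulated selection is close to a polynomial in the phenotype of degree $O(\log N)$. The next lemma shows that such polynomials cannot tell many species apart.

\begin{LEM}
\label{lem:pairs}
Let $L\ge2$ be an integer and $0<\epsilon<1$. Let $U_0\subset\R$ be a finite set of at least $50L^5\epsilon^{-1}\log N$ points, with mutual distances in $[N^{-5},N]$. Then there is a nonempty $U\subset U_0$ in which every $x$ has a \emph{partner} $x'\in U\setminus\{x\}$ such that
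\[
|P(x)-P(x')|\le\epsilon\max_U|P|
\]
for all polynomials $P$ of degree less than $L$.
\end{LEM}

\proof For $W\subset U_0$ with at least $L$ points, let $V(W)$ be the largest absolute value of a Vandermonde determinant of $L$ points of $W$. Let $p_1,\dots,p_L$ be the Lagrange polynomials of a maximizing set. By maximality, $|p_k|\le1$ on $W$. Each $p_k$ has at most $L$ monotone pieces. So the sum of
\[
\sum_k|p_k(x)-p_k(x')|
\]
over all pairs $x,x'$ of consecutive points of $W$ is at most $2L^2$.

Call a consecutive pair \emph{close} if its term is at most $\epsilon/2L$. A close pair satisfies $|P(x)-P(x')|\le\frac\epsilon{2L}\max_W|P|$. Let $W'$ be the set of points that belong to a close pair. Then $|W\setminus W'|\le5L^3/\epsilon$.

Suppose $V(W')\ge V(W)/2$. Then the Lagrange polynomials of a maximizing set for $W'$ are bounded by $2$ on $W$. Hence $\max_W|P|\le2L\max_{W'}|P|$, and we may take $U=W'$. Otherwise we repeat the construction with $W'$ in place of $W$.

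We start from $W=U_0$. Since $N^{-5L^2}\le V\le N^{L^2}$, the procedure stops within $9L^2\log N$ rounds. At least $L$ points remain throughout. \qed

\begin{LEM}
\label{lem:loss}
Let $t_0=MN(\log N)^4$. There is an integer $S_*=O((\log N)^{10})$ with the following property. Take any $S_*$ species present at a stopping time $s<\zeta$. With conditional probability at least $\frac12$, either one of them dies out by time $s+t_0$, or $\zeta\le s+t_0$.
\end{LEM}

\proof We measure time from $s$, and stop everything at $\zeta$ or when one of the chosen species dies out. A species with $K(x)\le N^{-2}$ has death rate at least $N$ per individual, so it dies out within time $1$ with probability tending to $1$. We may therefore assume $|x_i|\le R_0:=2\sigma_K\sqrt{\log N}$ for all $i$. Define
\[
F_t(x)=\int_0^t(1-\mu-d_r(x))\,dr,\qquad\tau_i(t)=\int_0^t\frac{dr}{k_i(r)}.
\]
We call $\tau_i$ the \emph{clock} of species $i$.

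{\bf Step 1: Choosing partners.} The function $d_r$ is entire, and is bounded by $N^{O(1)}$ on the complex disc of radius $2R_0$. By Taylor expansion there is $L=O(\log N)$ such that, for $t\le t_0$, the function $F_t$ is within $1/N$ of a polynomial of degree less than $L$ on $[-R_0,R_0]$.

Let $\epsilon=1/(100(\log N)^4)$ and $S_*=\lceil50L^5\epsilon^{-1}\log N\rceil$. We claim that there is a nonempty set $U$ of chosen species, each with a partner in $U$, such that for $t\le t_0$,
\begin{equation}
\max_U|F_t|\le3(\log N)^4\quad\Longrightarrow\quad|F_t(x)-F_t(x')|\le\tfrac1{20}\ \text{ for all partners }x,x'.
\label{eq:partner}
\end{equation}
If two phenotypes are within $N^{-5}$, we take $U$ to be that pair, since $|F_t'|\le N^4$ on $[-R_0,R_0]$. Otherwise we apply Lemma~\ref{lem:pairs}.

{\bf Step 2: The clocks bound $F$.} Species $i$ has birth rate $(1-\mu)k_i$ and death rate $d(x_i)k_i$. A direct calculation shows that
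\[
k_i(t)e^{-F_t(x_i)}\qquad\text{and}\qquad
\frac1{k_i(t)+1}\exp\Big(F_t(x_i)-\int_0^t\frac{2(1-\mu)}{k_i(r)+2}\,dr\Big)
\]
are nonnegative local martingales. With probability $1-O(S_*/N)$, all of them stay below $N^3$. On that event, as long as we have not stopped,
\begin{equation}
|F_t(x_i)|\le2\tau_i(t)+5\log N\quad\text{for all }i.
\label{eq:Fclock}
\end{equation}

{\bf Step 3: Partners cannot coexist for long.} Let $\chi(k)=\sum_{j\le k}1/j$. For partners $i$ and $j$, define
\[
Y=\chi(k_i)-\chi(k_j)-\big(F(x_i)-F(x_j)\big).
\]
We stop $Y$ also when $|F(x_i)-F(x_j)|$ first exceeds $\frac1{20}$, so that $|Y|\le2\log N$. The drift of $Y$ is
\[
v=(1-\mu)\Big(\frac1{k_j+1}-\frac1{k_i+1}\Big),
\]
which has the sign of $\chi(k_i)-\chi(k_j)$. Hence $Yv\ge-\frac1{20}(1/k_i+1/k_j)$. Births alone give $Y$ a quadratic variation rate of at least $\frac15(1/k_i+1/k_j)$. So $Y^2$ has drift at least $\frac1{10}(1/k_i+1/k_j)$.

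It follows that, from any stopping time, the expected further increase of $\tau_i$ before $Y$ is stopped is at most $40(\log N)^2$. We apply Markov's inequality repeatedly. The probability that $\tau_i$ reaches $(\log N)^4$ by the time $Y$ is stopped is then at most $\exp(-c(\log N)^2)$.

{\bf Step 4: Conclusion.} Suppose no chosen species has died out by time $t_0$, and $\zeta$ has not occurred. Since $k_i\le MN$, every clock reaches $(\log N)^4$ by then. Consider the first time that a clock in $U$ does so. By (\ref{eq:Fclock}) and (\ref{eq:partner}), the process $Y$ of that species and its partner has not been stopped before this time. Steps 2 and 3 show that this has probability $o(1)$. \qed

\begin{COR}
\label{cor:loss}
Fix a time $s$ and an integer $j\ge1$. The probability that $s+jt_0<\zeta$, and that more than $S_*$ of the species present at time $s$ survive until $s+jt_0$, is at most $MN\exp(-j/2S_*)$.
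\end{COR}

\proof Let $X_j$ be the excess over $S_*$ of the number of survivors at time $s+jt_0$. We set $X_j=0$ if there is no excess or if $\zeta\le s+jt_0$. The survivors contain at least $X_j/S_*$ disjoint groups of $S_*$ species. Applying Lemma~\ref{lem:loss} to each group gives $\mathbb E X_{j+1}\le(1-1/2S_*)\,\mathbb E X_j$. Finally, $X_0\le MN$. \qed

\subsection{Invasion}

\begin{LEM}
\label{lem:invade}
Let $N^{-\delta/100}\le\eta\le(\log N)^{-2}$. Suppose that at a stopping time $s<\zeta$ there is an individual whose phenotype $x$ satisfies $u_s(x)\le-\eta$. Then with conditional probability at least $\eta/5$, either $\zeta\le s+\eta^{-2}$ or
\[
\int_s^{s+\eta^{-2}}D_r\,dr\ge\eta^7.
\]
\end{LEM}

\proof As long as $u(x)\le-\eta/2$, the species at $x$ dominates a linear birth and death process with rates $1-\mu$ and $1-\eta/2$. That process survives with probability at least $\eta/3$. Given that it is alive after time $\eta^{-2}$, its size is geometric with mean at least $e^{1/3\eta}$, which is much larger than $MN$. So with probability at least $\eta/4$, within time $\eta^{-2}$ either $\zeta$ occurs or $u(x)$ rises by $\eta/2$.

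We show that such a rise requires dissipation. Since $u\ge-K$, we have $K(x)\ge\eta$. From $y^2\le2x^2+2(x-y)^2$ and $\sigma_C<\sigma_K$ we get
\[
C(x-y)^2/K(y)\le K(x)^{-2}\le\eta^{-2}\quad\text{for all }y.
\]
By Cauchy--Schwarz, the drift of $u(x)$ before $\zeta$ is therefore
\[
-\int C(x-y)\frac{u(y)}{K(y)}\,\xi(dy)+O(\mu)\le\eta^{-1}\sqrt{MD}+O(\mu).
\]
Since $d\le M/K$, the martingale part of $u(x)$ has quadratic variation rate $O(1/N\eta^2)$. By Doob's inequality, it reaches $\eta/8$ within time $\eta^{-2}$ with probability $O(1/N\eta^6)=o(\eta)$. Outside this event, a rise by $\eta/2$ forces
\[
\frac\eta4\le\frac1\eta\Big(M\eta^{-2}\int_s^{s+\eta^{-2}}D_r\,dr\Big)^{1/2},
\]
which gives the stated bound. \qed

\medskip
For very rare mutations, (\ref{eq:star}) is too weak to control the energy between invasions. The next lemma shows that the energy can rise appreciably only through extinctions.

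\begin{LEM}
\label{lem:ext}
Let $\eta=N^{-\delta/100}$, and let $X(s,t)$ be the number of species that die out during $(s,t]$. With probability tending to $1$,
\[
\En_t\le\En_s+O(\eta)\big(1+X(s,t)\big)\quad\text{for all }s\le t<\min\{\zeta,\exp(N^{\delta/7})\}.
\]
\end{LEM}

\proof Call a time \emph{calm} if $D\le\eta^2$ and $u>-\eta$ at every phenotype present. Consider an interval of length $2\eta^{-2}$. If $D>\eta^2$ throughout its first unit of time, then $\int D\ge\eta^7$ over the interval. Otherwise, the first time at which $D\le\eta^2$ is either calm or satisfies the hypothesis of Lemma~\ref{lem:invade}. So with conditional probability at least $\eta/5$, the interval contains a calm time, or has $\int D\ge\eta^7$, or ends after $\zeta$.

Divide time into \emph{windows} of length $N^{\delta/4}$, each containing at least $N^{\delta/5}$ such intervals. A window has none of the three properties with probability at most $\exp(-N^{\delta/6})$. We may therefore assume that every window under consideration contains a calm time or has $\int D\ge\eta^7$.

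Suppose no species dies out during $(s,t]$, and let $r\in[s,t]$ be calm. Every phenotype present at time $s$ is still present at time $r$. By convexity of $\En$,
\[
\En_r-\En_s\le2\int u_r\,d(\xi_r-\xi_s)\le2\sqrt{MD_r}+2M\eta=O(\eta).
\]
By (\ref{eq:star}), the energy rises by at most $O(N^{-\delta/2})$ within a window. So each full window in $[s,t]$ either ends with energy at most $\En_s+O(\eta)$, or ends with less energy than it began with. Hence $\En_t\le\En_s+O(\eta)$.

The general case follows by splitting $(s,t]$ at the extinction times, each of which changes $\En$ by $O(1/N)$. \qed

\medskip
Let $c_0=K(x_0)^2/2$, and note that $\En_0=\|g\|^2-2c_0+o(1)$. Let $t_\mu=1+1/(N\mu)$.

\begin{LEM}
\label{lem:period}
There is a constant $A_3\ge6$ with the following property. Fix $0<b\le\delta/300$, and let $\epsilon=N^{-b}$ and $\Theta=2\lceil\epsilon^{-5}\rceil\epsilon^{-A_3}t_\mu$. In any time interval of length $\Theta$, with probability at least $1-e^{-1/\epsilon}$, one of the following happens:
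\begin{enumerate}
\item[(i)] the interval ends after $\zeta$, or $\En>\|g\|^2-c_0$ at some time;
\item[(ii)] $\En<\epsilon$ at some time;
\item[(iii)] $\En_t\le\En_s-\epsilon^{24}$ for some times $s<t$.
\end{enumerate}
\end{LEM}

\proof {\bf Step 1: Favourable mutants.} Consider a time before $\zeta$ at which $\epsilon\le\En\le\|g\|^2-c_0$ and $D\le\epsilon^3$. Since
\[
\|g\|^2-\En=2\int K\,d\xi-\|\xi\|^2,
\]
we have $\int K\,d\xi\ge c_0/2$. So a fixed bounded interval carries mass at least $c_0/4$.

Next, $\int u\,d\xi\le\sqrt{MD}\le\epsilon/2$, and therefore $\int u\,dg\le-\epsilon/2$. Since $u\ge-1$, the set $B=\{u\le-\epsilon^2\}$ has $g(B)\ge\epsilon/3$, and so has Lebesgue measure at least $c\epsilon$. On $B$ we have $K\ge\epsilon^2$, so $|x|\le2\sigma_K\sqrt{\log(1/\epsilon)}$. As mutation steps are Gaussian, mutants are born in $B$ at rate at least $N\mu\,\epsilon^{A_3}$, for a constant $A_3\ge6$ that does not depend on $b$. Such a mutant has $u\le-\epsilon^3$ just after its birth.

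{\bf Step 2: Repeated trials.} Let $\Theta'=\epsilon^{-A_3}t_\mu$, and divide the interval into blocks of length $2\Theta'$. Suppose that neither (i) nor (ii) happens in the first half of a block. By (\ref{eq:star}), the times in that half at which $D>\epsilon^3$ have total length at most
\[
O(\epsilon^{-3})\big(1+(N^{-1}+\mu)\Theta'\big)\le\Theta'/2.
\]
So the integrated birth rate of the mutants in Step 1 is at least $\frac12$. Hence, with conditional probability at least $1-e^{-1/2}\ge\frac13$, either (i) or (ii) happens or such a mutant is born in the first half.

In the last case we apply Lemma~\ref{lem:invade} with $\eta=\epsilon^3$. By (\ref{eq:star}), dissipation $\epsilon^{21}$ within time $\epsilon^{-6}$ implies (iii). Each block thus produces one of the three events with conditional probability at least $\epsilon^3/15$, and there are at least $\epsilon^{-5}$ blocks. \qed

\subsection{Proof of Theorem~\ref{thm:DD}}

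Let $\delta'=\delta/1000$. Choose $b>0$ with $(A_3+40)b\le\delta'/2$, and let $\epsilon=N^{-b}$ and $a=b/5$. Divide time into \emph{periods} of length $\Theta$. Since $\mu t_\mu\le2N^{-\delta}$, we have
\begin{equation}
\epsilon^{-25}\Theta\le1/\mu\le T.
\label{eq:time}
\end{equation}
By Lemmas~\ref{lem:zeta}, \ref{lem:ext} and~\ref{lem:period}, the following hold with probability tending to $1$: we have $\zeta>2T$, the bound of Lemma~\ref{lem:ext} holds up to time $2T$, and every period in $[0,2T]$ has one of the properties (i)--(iii).

{\bf Step 1: Within a period, the energy rises by at most $\epsilon^{25}$.} Suppose first that $\mu\ge N^{-2+\delta'}$. Then $(N^{-1}+\mu)t_\mu=O(N^{-\delta'})$. So (\ref{eq:star}) bounds the rise by $O(\epsilon^{-5-A_3}N^{-\delta'})\le\epsilon^{25}$.

Now suppose that $\mu<N^{-2+\delta'}$. We apply Corollary~\ref{cor:loss} with $j=\lceil N^{4a}\rceil$ at every integer time. With probability tending to $1$, for all $t\le2T$, the number $S_t$ is at most $S_*$ plus the number of mutations in the preceding $N^{1+5a}$ units of time.

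Before $\zeta$, mutations occur at rate at most $MN\mu$. Their number in such a time interval, or in one period, is therefore dominated by a Poisson variable of mean $O(N^{3\delta'/2})$. With probability tending to $1$, all these numbers are at most $N^{2\delta'}$. The number of extinctions in a period is at most the initial number of species plus the number of mutations, so it is $O(N^{2\delta'})$. Lemma~\ref{lem:ext} then bounds the rise by $O(N^{-8\delta'})\le\epsilon^{25}$.

{\bf Step 2: Proof of (a).} Suppose a period starts with energy $E\le\max\{\En_0,2\epsilon\}$. By Step 1, property (i) does not occur, so (ii) or (iii) does. By Step 1 again, the period ends with energy at most
\[
\max\{2\epsilon,\ E-\epsilon^{24}+2\epsilon^{25}\}.
\]
By induction, after $O(\epsilon^{-24})$ periods the energy is at most $2\epsilon$ at the end of each period, and at most $3\epsilon\le N^{-a}$ throughout. By (\ref{eq:time}) this holds on $[1/\mu,T]$.

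By (\ref{eq:rank}), a measure with at most $\frac a{4\kappa}\log N$ atoms is at distance at least $\sqrt{c_1}N^{-a/4}$ from $g$. The remaining claims in (a) follow from the triangle inequality.

{\bf Step 3: Proof of (b).} Let $j=S_*\lceil(\log N)^2\rceil$, so that $jt_0=O(N(\log N)^{16})$, and fix $t\le T$. By Lemma~\ref{lem:zeta} and Corollary~\ref{cor:loss}, with probability tending to $1$ uniformly in $t$, the number $S_t$ is at most $S_*$ plus the number of mutations in the preceding $jt_0$ units of time. When $\mu\le N^{-2}$, the expected number of these mutations before $\zeta$ is $O((\log N)^{16})$. Markov's inequality completes the proof. \qed

\section*{Bibliography}
\begin{list}{}{\leftmargin=1.5em \itemindent=-1.5em \itemsep=2pt}
\item{} [Bansaye, de la Salle and Raoul 2026] Metastability of a stochastic competitive model with large phenotypic diversity. V. Bansaye, V. de la Salle and G. Raoul. arXiv:2612.01338.
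\item{} [Buttel, Durrett and Levin 2002] Competition and species packing in patchy environments. L. A. Buttel, R. Durrett and S. A. Levin. Theor. Popul. Biol. 61 (2002), 265--276.
\item{} [Butterworth and Rogers 2026] Slow evolution towards generalism in a model of variable dietary range. E. M. Butterworth and T. Rogers. arXiv:2603.17754.
\item{} [Capit\'an, Cuenda and Alonso 2015] How similar can co-occurring species be in the presence of competition and ecological drift? J. A. Capit\'an, S. Cuenda and D. Alonso. J. R. Soc. Interface 12 (2015), 20150604.
\item{} [Champagnat and M\'el\'eard 2011] Polymorphic evolution sequence and evolutionary branching. N. Champagnat and S. M\'el\'eard. Probab. Theory Related Fields 151 (2011), 45--94.
\item{} [Dieckmann and Doebeli 1999] On the origin of species by sympatric speciation. U. Dieckmann and M. Doebeli. Nature 400 (1999), 354--357.
\item{} [Dunagan and Vempala 2004] Optimal outlier removal in high-dimensional spaces. J. Dunagan and S. Vempala. J. Comput. System Sci. 68 (2004), 335--373.
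\item{} [Indritz 1961] An inequality for Hermite polynomials. J. Indritz. Proc. Amer. Math. Soc. 12 (1961), 981--983.
\item{} [Jabin and Raoul 2011] On selection dynamics for competitive interactions. P.-E. Jabin and G. Raoul. J. Math. Biol. 63 (2011), 493--517.
\item{} [Karvonen, Oates and Girolami 2021] Integration in reproducing kernel Hilbert spaces of Gaussian kernels. T. Karvonen, C. J. Oates and M. Girolami. Math. Comp. 90 (2021), 2209--2233.
\item{} [Karvonen and S\"arkk\"a 2019] Gaussian kernel quadrature at scaled Gauss--Hermite nodes. T. Karvonen and S. S\"arkk\"a. BIT Numer. Math. 59 (2019), 877--902.
\item{} [Ma, Wu and Yang 2024] On the best approximation by finite Gaussian mixtures. Y. Ma, Y. Wu and P. Yang. arXiv:2404.08913.
\item{} [MacArthur 1970] Species packing and competitive equilibrium for many species. R. MacArthur. Theor. Popul. Biol. 1 (1970), 1--11.
\item{} [MacArthur and Levins 1967] The limiting similarity, convergence, and divergence of coexisting species. R. MacArthur and R. Levins. Amer. Nat. 101 (1967), 377--385.
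\item{} [Polechov\'a and Barton 2005] Speciation through competition: a critical review. J. Polechov\'a and N. H. Barton. Evolution 59 (2005), 1194--1210.
\item{} [Rogers, McKane and Rossberg 2012] Demographic noise can lead to the spontaneous formation of species. T. Rogers, A. J. McKane and A. G. Rossberg. Europhys. Lett. 97 (2012), 40008.
\item{} [Roughgarden 1979] Theory of population genetics and evolutionary ecology. J. Roughgarden. Macmillan, 1979.
\item{} [Szeg\H{o} 1975] Orthogonal polynomials, fourth edition. G. Szeg\H{o}. American Mathematical Society, 1975.
\item{} [Yu 2005] Equilibrium states of two stochastic models in mathematical ecology. F. Yu. Ph.D. thesis, University of British Columbia, 2005. arXiv:math/0703135.
\end{list}

\end{document}
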